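\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\tc}{{\tt c}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wed}{\wedge}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Kc}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Capacities and psh bounds in complex Sobolev spaces]{Sharp comparison of capacities and plurisubharmonic bounds in complex Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the functional capacity $\tc$ of the complex Sobolev space $W^*$ with the $L^1$-norm $\ga$ of the relative extremal function. On nested bounded domains of $\bC^n$ we prove $\tc\lesssim\ga$ and $\ga\lesssim \tc\log(e+1/\tc)$, and the logarithm is optimal for $n\geq2$. This strengthens Nguyen's comparison of $\tc$ with the Bedford-Taylor capacity, whose two sides differ by a power. We also show that for $f\in W^*$ the function $f^2/\log(e+|f|)$ is locally bounded by minus a plurisubharmonic function, and that no faster growth is possible for $n\geq 2$. This answers a question of Vigny and Vu in the negative. On compact K\"ahler manifolds the logarithm disappears from both results, and we obtain them with the optimal dimensional constant.
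\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex Sobolev space $W^*$ first appeared as a space of test functions in the work of Dinh and Sibony \cite{DS} on meromorphic dynamics. Vigny \cite{Vigny} proved that it is a Banach space and attached a capacity to it. Its elements behave in several respects like square roots of plurisubharmonic (psh) functions \cite{DMV,VV}, and its capacity has been compared with those of pluripotential theory in \cite{Vigny,DKN,N,NT}. All these comparisons lose a power. In this paper we determine how close the two theories really are.

Let $\Om\subset\bC^n$ be a bounded domain, $dd^c=\frac{i}{\pi}\partial\bar\partial$ and $\om=dd^c|z|^2$. A real function $f\in W^{1,2}(\Om)$ belongs to $W^*(\Om)$ if $df\wed d^cf\leq T$ for some closed positive $(1,1)$-current $T$ of finite mass $\|T\|_\Om=\int_\Om T\wed\om^{n-1}$. Its norm is given by
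$$\|f\|_*^2=\|f\|_{L^2(\Om)}^2+\inf_T\|T\|_\Om .$$
For a Borel set $E\subset\Om$, let $\Kc(E)$ consist of those $f\in W^*(\Om)$ with $f\leq0$ and $f\leq-1$ a.e.\ in a neighborhood of $E$. The functional capacity and the Bedford-Taylor capacity \cite{BT} are
\begin{align*}
\tc(E)=\tc(E,\Om)&=\inf\{\|f\|_*^2: f\in\Kc(E)\},\\
cap(E,\Om)&=\sup\Big\{\int_E(dd^c\phi)^n:\phi\in PSH(\Om),\ -1\leq\phi\leq0\Big\}.
\end{align*}
Nguyen \cite[Theorem~1.1]{N} proved that if $\Om$ is strictly pseudoconvex, then
\begin{equation}\label{eq:N}
A^{-1}cap(E,\Om)\leq \tc(E)\leq A\,[cap(E,\Om)]^{1/n},
\end{equation}
where the first inequality is for $E\subset D\Subset\Om$. The exponents are sharp, so $cap$ determines $\tc$ only up to a power. We use instead the quantity
$$\ga(E,\Om)=\inf\big\{\|u\|_{L^1(\Om)}: u\in PSH(\Om),\ u\leq0,\ u\leq-1\text{ on }E\big\}.$$
By Choquet's lemma it is the $L^1$-norm of the relative extremal function $u_E^*$. Up to constants it lies between $cap$ and $cap^{1/n}$ (Lemma~\ref{lem:ga-cap}). Our first result says that it determines $\tc$ up to exactly one logarithm.

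\begin{thm}\label{thm:cap}
Let $D\Subset\Om_1\Subset\Om\Subset\Om_2$ be bounded domains in $\bC^n$. There is a constant $A>0$ with the following properties.
\begin{itemize}
\item[(a)] For every Borel set $E\subset\Om$,
$$\tc(E)\leq A\,\ga(E,\Om_2).$$
\item[(b)] For each $\la\geq1$, every Borel set $E\subset D$ is a union of Borel sets $E_1,E_2$ with
\begin{equation}\label{eq:split}
\ga(E_1,\Om_1)\leq A\la\,\tc(E),\qquad cap(E_2,\Om)\leq Ae^{-\la}\,\tc(E).
\end{equation}
Consequently, with the right hand side read as $0$ when $\tc(E)=0$,
\begin{equation}\label{eq:log}
\ga(E,\Om_1)\leq A\,\tc(E)\log\Big(e+\frac1{\tc(E)}\Big).
\end{equation}
\item[(c)] If $n\geq2$, there are open sets $E\subset D$ with $\tc(E)>0$ arbitrarily small and
$$\ga(E,\Om_1)\geq \frac1A\,\tc(E)\log\Big(e+\frac1{\tc(E)}\Big).$$
\end{itemize}
\end{thm}

Part (a) and the case $\la=1$ of (b) imply the two inequalities in \eqref{eq:N}, with no pseudoconvexity assumption. Part (a) is a short computation like the one in \cite[Lemma~8.10]{N}, and the substance of the theorem lies in (b) and (c).

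The nested domains are necessary. Proposition~\ref{prop:equal} shows that in general one can take neither $\Om_2=\Om$ nor $\Om_1=\Om$. Indeed, unlike $cap$, the capacity $\tc$ changes by a power when the domain changes (Proposition~\ref{prop:domain}). This answers the question in \cite[Remark~4.2(b)]{N}.

The second result is the pointwise counterpart of Theorem~\ref{thm:cap}. Vigny and Vu \cite[Theorem~1.3]{VV} showed that for $f\in W^*$ of the unit ball and $1\leq p<2$, one has $|f|^p\leq-\vphi$ on a given compact set for some psh function $\vphi$. They showed that this fails for $p>2$ and asked about $p=2$. We find the exact admissible growth, which is
$$\Phi_0(s)=\frac{s^2}{\log(e+s)}.$$
Let $f^\star(x)$ denote the limit of the means of $f$ over $B(x,r)$ as $r\to0$ when it exists, and $0$ otherwise.

\begin{thm}\label{thm:psh}
Let $D\Subset\Om_1\Subset\Om$ be bounded domains in $\bC^n$.
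\begin{itemize}
\item[(a)] There is $A>0$ such that for every $f\in W^*(\Om)$ with $\|f\|_*\leq1$ there is a negative $\vphi\in PSH(\Om_1)$ with $\|\vphi\|_{L^1(\Om_1)}\leq A$ and
$$\Phi_0(|f^\star|)\leq-\vphi\quad\text{everywhere on }D.$$
If $\Om$ is pseudoconvex, then $\vphi$ is the restriction of a psh function on $\Om$.
\item[(b)] Let $n\geq2$ and $x_0\in\Om$. Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\limsup_{s\to\infty}\Phi(s)/\Phi_0(s)=\infty$. Then there is $f\in W^*(\Om)$ with $\|f\|_*\leq1$ such that no psh function $\vphi\not\equiv-\infty$ on a ball centered at $x_0$ satisfies $\Phi(|f|)\leq-\vphi$ a.e.\ on that ball.
\end{itemize}
\end{thm}

Thus the answer for $p=2$ is negative in every dimension $n\geq2$. For (a) we follow the construction of \cite{VV}. The new ingredient is a Gaussian capacity estimate (Proposition~\ref{prop:gauss}), which replaces their moment estimates. The counterexamples are built from thin neighborhoods of pieces of the curves $z_1z_2^M=\de$.

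On a compact K\"ahler manifold $(X,\om)$ the answer is the opposite one. Define $W^*(X)$ and $\tc$ by the same formulas, with $L^2=L^2(\om^n)$. For a non-empty set $E\subset X$ put
$$M_E=\sup\big\{-\sup\nolimits_E\vphi:\ \vphi\in PSH(X,\om),\ \sup\nolimits_X\vphi=0\big\}\in[0,\infty],$$
so that $e^{-M_E}$ is the Alexander-Taylor capacity of \cite{GZ}.

\begin{thm}\label{thm:global}
Let $(X,\om)$ be a connected compact K\"ahler manifold of dimension $n$ with $\int_X\om^n=1$.
\begin{itemize}
\item[(a)] For every $f\in W^*(X)$ there is $\vphi\in PSH(X,\om)$ with $\sup_X\vphi=0$ and
$$f^2\leq\|f\|_*^2\,(1-n\vphi)\quad\text{a.e.}$$
\item[(b)] There is $A=A(X,\om)$ such that for every non-empty Borel set $E\subset X$,
$$\frac1{1+nM_E}\leq\tc(E)\leq\frac1{M_E}+\frac A{M_E^2}.$$
\end{itemize}
For $X=(\bP^1)^n$ the coefficient $n$ cannot be lowered in either statement.
\end{thm}

Part (a) was known for $|f|^p$ with $p<2$ \cite[Section~2]{VV}. Nguyen and Thai \cite[Theorem~1.1]{NT} placed $\tc(E)$ between multiples of $M_E^{-n}$ and $M_E^{-1}$ for small compact sets, and the upper bound in (b) is their computation with the constants kept. Both exponents are described there as sharp, but (b) shows that $M_E^{-n}$ can be replaced by $M_E^{-1}$.

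\section{Preliminaries and elementary properties}

Until Section~\ref{sec:sharp} we fix domains $D\Subset\Om_1\Subset\Om\Subset\Om_2$. The letters $A$ and $a$ denote positive constants which depend only on the domains and may change from line to line. We write $dV$ for the Lebesgue measure and $\De_r=\{z\in\bC^n:\max_k|z_k|<r\}$.

\subsection{Known results}
Let $f_\veps$ be the convolution of $f$ with a standard radial mollifier supported in $B(0,\veps)$. If $df\wed d^cf\leq dd^cu$ with $u$ psh, then $u_\veps\geq u$, and by \cite[Lemma~5]{Vigny},
\begin{equation}\label{eq:smooth}
df_\veps\wed d^cf_\veps\leq dd^cu_\veps .
\end{equation}
By the Moser-Trudinger inequality of Dinh, Marinescu and Vu \cite[Theorem~1.2]{DMV}, there is $\al>0$ such that
\begin{equation}\label{eq:MT}
\int_{\Om_1}e^{\al f^2}dV\leq A\qquad\text{for } f\in W^*(\Om),\ \|f\|_*\leq1 .
\end{equation}
We use the Chern-Levine-Nirenberg inequalities \cite[Chapter~III, \S3]{De} in the following form. If $K\Subset G$, $u,\phi\in PSH(G)$, $-1\leq\phi\leq0$ and $0\leq k\leq n-1$, then
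\begin{equation}\label{eq:CLN}
\int_K|u|(dd^c\phi)^n+\int_Kdd^cu\wed(dd^c\phi)^k\wed\om^{n-1-k}\leq A(K,G)\,\|u\|_{L^1(G)}.
\end{equation}

\subsection{The set function $\ga$}
Clearly $\ga(E,\Om)$ is subadditive in $E$ and increases with $\Om$.

\begin{lem}\label{lem:ga-cap}
For Borel sets $E\subset D$ we have $cap(E,\Om)\leq A\ga(E,\Om_1)$. For Borel sets $E\subset\Om$ we have $\ga(E,\Om_2)\leq A[cap(E,\Om)]^{1/n}$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:CLN}. For the second one, take a ball $B=B(0,R)\supset\Om_2$ and let $h$ be the regularized relative extremal function of $E$ in $B$. It tends to $0$ at $\partial B$, and $\int_B(dd^ch)^n=cap(E,B)\leq cap(E,\Om)$ by \cite{BT}. B\l ocki's inequality \cite{Bl} gives
$$\int_B|h|^n\om^n\leq n!\,R^{2n}\int_B(dd^ch)^n.$$
Since $\ga(E,\Om_2)\leq\|h\|_{L^1(B)}$, we conclude by H\"older's inequality.
\end{proof}

\subsection{Potentials}

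\begin{lem}\label{lem:pot}
Let $T$ be a closed positive $(1,1)$-current on $\Om$ with $\|T\|_\Om\leq2$. There is a negative $u\in PSH(\Om_1)$ with $dd^cu\geq T$ and $\|u\|_{L^1(\Om_1)}\leq A$. If $\Om$ is pseudoconvex, then $u$ is the restriction of a psh function on $\Om$.
\end{lem}

\begin{proof}
Take a locally finite cover of $\Om$ by balls $B_i\Subset\Om$ and a subordinate partition of unity $\chi_i$. On $B_i$ we can write $T=dd^cu_i$ with $\|u_i\|_{L^1(B_i)}$ bounded independently of $T$ (see \cite[Lemma~2.1]{Vu}). Put $u_0=\sum\chi_iu_i$. On $B_j$ we have
$$u_0=u_j+\sum_i\chi_i(u_i-u_j).$$
The differences $u_i-u_j$ are pluriharmonic, so their derivatives are locally bounded independently of $T$. Hence $dd^cu_0\geq T-b\,\om$ for a continuous function $b$ on $\Om$ independent of $T$.

Fix $\rho\in C^\infty(\Om)$ with $dd^c\rho\geq b\,\om$ near $\bar\Om_1$, for instance a multiple of $|z|^2$. If $\Om$ is pseudoconvex, we arrange this on all of $\Om$ by taking a rapidly increasing convex function of a strictly psh exhaustion. The psh function $u_0+\rho$ is uniformly bounded in $L^1$ near $\bar\Om_1$, hence uniformly bounded above on $\Om_1$. It remains to subtract a constant.
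\end{proof}

\section{Basic integral inequalities}

We start with two forms of Picone's classical inequality.

\begin{lem}\label{lem:picone}
On a complex manifold of dimension $n$, let $\Theta$ be a smooth closed positive $(n-1,n-1)$-form and let $g\in W^{1,2}$ be real with compact support. For smooth real functions $U$ and $w>0$,
\begin{align}
\int g^2e^U\,dd^cU\wed\Theta&\leq\int e^U\,dg\wed d^cg\wed\Theta,\label{eq:P1}\\
-\int\frac{g^2}{w}\,dd^cw\wed\Theta&\leq\int dg\wed d^cg\wed\Theta.\label{eq:P2}
\end{align}
\end{lem}

\begin{proof}
By density we may assume that $g$ is smooth. For every smooth real $h$, the positivity of $\Theta$ gives
\begin{equation}\label{eq:square}
(2g\,dg-g^2dh)\wed d^ch\wed\Theta\leq dg\wed d^cg\wed\Theta .
\end{equation}
By Stokes' formula, the left hand side of \eqref{eq:P1} is the integral of $e^U$ times the left hand side of \eqref{eq:square} with $h=-U$. Likewise, the left hand side of \eqref{eq:P2} is the integral of the left hand side of \eqref{eq:square} with $h=\log w$.
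\end{proof}

In the next proof we remove the factors $dd^c\phi$ one at a time, as in \cite{DMV,VV,N}. The weight is chosen so that the terms containing $\sinh^2f\,dd^cu$ cancel.

\begin{lem}\label{lem:wCLN}
Let $K\Subset G\Subset\bC^n$ be open sets. Let $f$ and $u\leq0$ be smooth near $\bar G$ with $df\wed d^cf\leq dd^cu$, and let $-1\leq\phi\leq0$ be psh near $\bar G$. Then
$$\int_K(\sinh f)^2\,e^{2u}\,(dd^c\phi)^n\leq A(K,G)\int_G\big[(\sinh f)^2+|u|\big]\,dV.$$
\end{lem}

\begin{proof}
By regularization and weak convergence we may assume that $\phi$ is smooth. Choose open sets $K=G_n\Subset\dots\Subset G_0\Subset G$ and put
$$I_k=\int_{G_k}(\sinh f)^2e^{2u}(dd^c\phi)^k\wed\om^{n-k}.$$
Fix $k<n$ and $\chi\in C_c^\infty(G_k)$ with $0\leq\chi\leq1$ and $\chi=1$ on $G_{k+1}$. We apply \eqref{eq:P1} with
$$g=\chi\sinh f,\qquad U=2u+\phi,\qquad\Theta=(dd^c\phi)^k\wed\om^{n-1-k}.$$
Since $\cosh^2=1+\sinh^2$, we have
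$$dg\wed d^cg\leq2(g^2+\chi^2)\,dd^cu+2(\sinh f)^2\,d\chi\wed d^c\chi .$$
The term $2\int g^2e^Udd^cu\wed\Theta$ now appears on both sides. After cancelling it we get
$$\int g^2e^Udd^c\phi\wed\Theta\leq2\int\chi^2e^Udd^cu\wed\Theta+2\int(\sinh f)^2e^Ud\chi\wed d^c\chi\wed\Theta .$$
As $e^{2u-1}\leq e^U\leq e^{2u}\leq1$, this and \eqref{eq:CLN} give $I_{k+1}\leq A\|u\|_{L^1(G)}+AI_k$. The lemma follows by iteration.
\end{proof}

\begin{prop}[Gaussian estimate]\label{prop:gauss}
Let $f\in W^*(\Om)$ with $\|f\|_*\leq1$. There is a negative $u\in PSH(\Om_1)$ with $\|u\|_{L^1(\Om_1)}\leq A$ such that
$$cap\big(\{z\in D:|f_\veps|\geq s,\ u\geq-\tau\},\Om\big)\leq\frac A{s^2}\exp\Big(-\frac{s^2}{16\tau}\Big)$$
for all $s,\tau>0$ and $0<\veps<\veps_0$, where $\veps_0$ depends only on the domains. If $\Om$ is pseudoconvex, then $u$ is the restriction of a psh function on $\Om$.
\end{prop}

\begin{proof}
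Lemma~\ref{lem:pot} gives $u$ with $df\wed d^cf\leq dd^cu$. After subtracting a constant we have $u\leq-1/\al$, with $\al$ as in \eqref{eq:MT}. The set $S$ in the statement is then empty unless $\tau\geq1/\al$, which we assume. Fix $D\Subset G\Subset\Om_1$ and let $\veps_0$ be the distance from $G$ to $\partial\Om_1$.

For $p>0$ and real $x$ we have $2p|x|\leq\al x^2/2+2p^2/\al$, and therefore
$$\sinh^2(px)\leq p^2x^2e^{2p|x|}\leq\frac2\al\,p^2e^{2p^2\tau}e^{\al x^2}.$$
By \eqref{eq:smooth}, Lemma~\ref{lem:wCLN} applies to $pf_\veps$ and $p^2u_\veps$. Jensen's inequality and \eqref{eq:MT} give $\int_Ge^{\al f_\veps^2}dV\leq A$. Since $u_\veps\geq-\tau$ on $S$, we obtain
$$\sinh^2(ps)\,e^{-2p^2\tau}\,cap(S,\Om)\leq Ap^2e^{2p^2\tau}.$$
For $x\geq0$ we have $\sinh x=2\sinh\frac x2\cosh\frac x2\geq\frac x2e^{x/2}$. Thus
$$cap(S,\Om)\leq As^{-2}e^{4p^2\tau-ps},$$
and we take $p=s/(8\tau)$.
\end{proof}

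\section{Comparison of capacities and plurisubharmonic bounds}

\begin{proof}[Proof of Theorem~\ref{thm:cap}-(a)]
Let $u\in PSH(\Om_2)$ satisfy $u\leq0$ and $u\leq-1$ on $E$. The function $v=\max\{2u,-1\}$ equals $-1$ on the open set $\{u<-1/2\}\supset E$. The function $w=(1+v)^2-1$ is psh, with $|w|\leq4|u|$ and $dv\wed d^cv\leq dd^cw$. Hence $v\in\Kc(E)$, and by \eqref{eq:CLN},
$$\tc(E)\leq\|v\|_{L^2(\Om)}^2+\|dd^cw\|_\Om\leq A\|u\|_{L^1(\Om_2)}.$$
Now take the infimum over $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}-(b)]
We may assume $E\neq\emptyset$. Let $f\in\Kc(E)$ and $m=\|f\|_*^2>0$. Apply Proposition~\ref{prop:gauss} to $f/\sqrt m$ with
$$s=\frac1{\sqrt m},\qquad\tau=\frac1{16\la m},$$
and put $E_1=E\cap\{u<-\tau\}$ and $E_2=E\setminus E_1$. The function $u/\tau$ shows that $\ga(E_1,\Om_1)\leq A\la m$. If $K\subset E_2$ is compact, then $|f_\veps|\geq1$ on $K$ for small $\veps$, so $cap(K,\Om)\leq Ame^{-\la}$. By inner regularity the same bound holds for $E_2$.

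If $\tc(E)>0$, we choose $f$ with $m\leq2\tc(E)$ and get \eqref{eq:split}. If $\tc(E)=0$, the above with $\la=1$ and Lemma~\ref{lem:ga-cap} give $cap(E,\Om)\leq Am$ with $m$ arbitrarily small. Then we take $E_1=\emptyset$ and $E_2=E$, and $\ga(E,\Om_1)=0$ by Lemma~\ref{lem:ga-cap}.

Finally, for $\tc(E)>0$, subadditivity, \eqref{eq:split} and Lemma~\ref{lem:ga-cap} give
$$\ga(E,\Om_1)\leq A\la\,\tc(E)+Ae^{-\la/n}\,\tc(E)^{1/n}.$$
Since $\tc(E)\leq\|1\|_*^2$, the choice $\la=n\log(e+1/\tc(E))$ yields \eqref{eq:log}.
\end{proof}

\begin{remark}
The inequality in (a) is also sharp. Suppose $0\in D$ and let $E=D\cap\{|z_1|<e^{-t}\}$ with $t$ large. Using $\log|z_1|$ we get $\ga(E,\Om_2)\leq A/t$. The uniformly bounded psh functions $\max\{\frac1{2t}\log|z_1|,-1\}+|z|^2$ show that $cap(E,\Om)\geq a/t$. Hence $\tc(E)\geq a/t$ by (b) with $\la=1$ and Lemma~\ref{lem:ga-cap}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:psh}-(a)]
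Let $\Om_2$ be a large ball, let $u$ be as in Proposition~\ref{prop:gauss}, and fix $\veps<\veps_0$. For $j\geq1$ put
$$\tau_j=\frac{4^j}{32nj},\qquad S_j=\{z\in D:|f_\veps|\geq2^j,\ u\geq-\tau_j\}.$$
Then $cap(S_j,\Om)\leq Ae^{-2nj}$. By Lemma~\ref{lem:ga-cap} there is $v_j\in PSH(\Om_2)$ with $v_j\leq0$, $v_j\leq-1$ on $S_j$ and $\|v_j\|_{L^1(\Om_2)}\leq Ae^{-2j}$. As $e^2>4$, the function
$$\psi^\veps=\sum_{j\geq1}4^{j+1}v_j$$
is psh and $\|\psi^\veps\|_{L^1(\Om_2)}\leq A$.

Let $z\in D$ satisfy $2^j\leq|f_\veps(z)|<2^{j+1}$ with $j\geq1$. If $z\in S_j$, then $\Phi_0(|f_\veps(z)|)\leq4^{j+1}\leq-\psi^\veps(z)$. Otherwise $u(z)<-\tau_j$, and
$$\Phi_0(|f_\veps(z)|)\leq\frac{4^{j+1}}{j\log2}\leq200n\,|u(z)|.$$
Therefore $\Phi_0(|f_\veps|)\leq4-200nu-\psi^\veps$ on $D$. Along a sequence $\veps\to0$ we have $f_\veps\to f$ a.e., while $\psi^\veps$ converges a.e.\ to a psh function $\psi\leq0$ with $\|\psi\|_{L^1(\Om_2)}\leq A$. So $\vphi=200nu+\psi-4$ satisfies $\Phi_0(|f|)\leq-\vphi$ a.e.\ on $D$.

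To pass to every point, note that $\Phi_0$ is convex and increasing. Indeed $\Phi_0'(0)=0$, and with $l=\log(e+s)$ and $q=s/(e+s)$ we have
$$\Phi_0''(s)=\frac2l\Big(1-\frac ql\Big)^2+\frac{q^2}{l^2}>0.$$
If $B(x,r)\subset D$ and $(f)_{x,r}$ is the mean of $f$ on this ball, Jensen's inequality and the sub-mean value property give $\Phi_0(|(f)_{x,r}|)\leq-\vphi(x)$. Let $r\to0$.
\end{proof}

\section{Sharpness of the logarithm}\label{sec:sharp}

Throughout this section $n\geq2$. Translations and dilations change $\|\cdot\|_*$, $\tc$ and $\ga$ by bounded factors. So we may assume that $\Om\Subset\De_{1/4}$, that $0\in D$ in Theorem~\ref{thm:cap}, and that $x_0=0$ in Theorem~\ref{thm:psh}. For a large integer $M$ put
$$t=M^4,\qquad\de=e^{-t-M^2},\qquad P(z)=z_1z_2^M-\de,$$
and consider the open set
$$G_M=\big\{z\in\De_{1/4}:\ |P(z)|<e^{-M^5},\ |z_2|>e^{-M^{3/2}}\big\}.$$
It lies in the tube $\{|z_1|<e^{-t/2}\}$. The next two lemmas show that its functional capacity is smaller than that of the tube by a factor $\log t$, although for $\ga$ the two sets are comparable.

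\begin{lem}\label{lem:small}
For $M$ large there is a Lipschitz function $0\leq f_M\leq1$ on $\De_{1/4}$ with $f_M=1$ on $G_M$ and
$$\|f_M\|_*^2\leq\frac A{t\log t}.$$
\end{lem}

\begin{proof}
Let $L=\log M$ and $\theta(x)=\min\{\max\{x,0\},1\}$. The function $\ell(\zeta)=-\log(-\log|\zeta|)$ is negative and subharmonic for $|\zeta|<1/e$, and $d\ell\wed d^c\ell=dd^c\ell$ for $\zeta\neq0$. On $\De_{1/4}$ we have $|P|,|z_2|<1/e$. Define
$$g_1=\theta\Big(-\frac{2\ell(P)}L-9\Big),\qquad g_2=\theta\Big(\frac{2\ell(z_2)}L+4\Big),\qquad f_M=\min\{g_1,g_2\}.$$
These functions are Lipschitz and equal to $1$ on $G_M$. Where $f_M>0$ we have $|P|<e^{-M^{9/2}}\leq\de$ and $|z_2|>e^{-M^2}$, so $|z_1|\leq2\de e^{M^3}$. Hence, for large $M$,
\begin{equation}\label{eq:supp}
\{f_M>0\}\subset H:=\{|z_1|<e^{-t/2}\}.
\end{equation}

Let $h_1=\max\{\ell(P),-6L\}$ and $h_2=\max\{\ell(z_2),-6L\}$. On the open set $\{0<g_i<1\}$ the truncation in $h_i$ is inactive, so $dg_i\wed d^cg_i=4L^{-2}dd^ch_i$ there. Elsewhere $dg_i=0$ a.e. Thus the psh function $v=h_1+h_2$ satisfies $-12L\leq v\leq0$ and
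$$df_M\wed d^cf_M\leq4L^{-2}dd^cv .$$
Now set
$$u=\max\Big\{v,\ \frac{24L}t\log|z_1|\Big\}.$$
We have $u=v$ on the open set $H$, and $df_M=0$ a.e.\ outside $H$ by \eqref{eq:supp}. Therefore $df_M\wed d^cf_M\leq4L^{-2}dd^cu$ on all of $\De_{1/4}$. Since $\frac{24L}t\log|z_1|\leq u\leq0$, the inequality \eqref{eq:CLN} gives $\|dd^cu\|_\Om\leq AL/t$. Also $\|f_M\|^2_{L^2(\Om)}\leq Ae^{-t}$ by \eqref{eq:supp}. Hence $\|f_M\|_*^2\leq A/(tL)$, and $4L=\log t$.
\end{proof}

\begin{lem}\label{lem:large}
Let $0<r<1/4$ and let $M$ be large in terms of $r$. If $\vphi\in PSH(\De_r)$ satisfies $\vphi\leq0$ and $\vphi\leq-1$ on $G_M\cap\De_r$, then
$$\vphi\leq-\frac{\log2}t\quad\text{on}\quad W_r=\Big\{x\in\De_r:\ \frac r4<|x_1|<\frac r2,\ |x_2|<\frac r{16}\Big\}.$$
\end{lem}

\begin{proof}
Fix $x\in W_r$. We apply the maximum principle on a curve $P=\xi z_1^{M+1}$ through $x$. Define $\xi$ by $x_2^M=\de/x_1+\xi x_1^M$. Then
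$$|\xi|\leq4^{-M}+\de\,(4/r)^{M+1}\leq1/2 .$$
For $e^{-t}\leq|\zeta|<r$, the function $q(\zeta)=\de/\zeta+\xi\zeta^M$ satisfies $|q|\leq e^{-M^2}+r^M/2<r^M$. Hence
$$\psi(\zeta)=\max\{\vphi(\zeta,y,x_3,\dots,x_n):\ y^M=q(\zeta)\}$$
is defined in a neighborhood of this annulus. It is subharmonic or identically $-\infty$, being a maximum over the fibers of a finite branched covering \cite[\S2.9]{Kl}. Moreover $\psi\leq0$ and $\vphi(x)\leq\psi(x_1)$.

Let $|\zeta|=e^{-t}$ and $y^M=q(\zeta)$. Then
$$|\zeta y^M-\de|=|\xi|\,e^{-(M+1)t}<e^{-M^5},\qquad|y|^M\geq e^{-M^2}-e^{-M^5}.$$
The second inequality gives $|y|\geq e^{-M}/2>e^{-M^{3/2}}$. So $(\zeta,y,x_3,\dots,x_n)\in G_M\cap\De_r$, and $\psi\leq-1$ on the inner circle. By the maximum principle,
$$\vphi(x)\leq\psi(x_1)\leq\frac{\log(|x_1|/r)}{t+\log r}\leq-\frac{\log2}t,$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}-(c)]
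Fix $r$ with $\De_r\subset D$. The set $E=G_M\cap\De_r$ is open and non-empty, so $\tc(E)>0$. As $-f_M\in\Kc(E)$, the two lemmas give
$$\tc(E)\leq\frac A{t\log t},\qquad\ga(E,\Om_1)\geq\frac at .$$
The function $x\log(e+1/x)$ is increasing, so $\tc(E)\log(e+1/\tc(E))\leq A/t$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psh}-(b)]
Choose $s_j\to\infty$ with $\Phi(s_j)\geq8^j\Phi_0(s_j)$. Let $M_j$ be the least positive integer with $t_j:=M_j^4\geq4^j\Phi_0(s_j)$. For large $j$,
$$e+s_j\leq t_j\leq16\cdot4^j\,\Phi_0(s_j),\qquad t_j\log t_j\geq4^js_j^2 .$$
By Lemma~\ref{lem:small}, $\|s_jf_{M_j}\|_*\leq A2^{-j}$. Since $W^*(\Om)$ is a Banach space \cite[Proposition~1]{Vigny}, the function
$$f=\sum_{j\geq j_0}s_jf_{M_j}$$
belongs to it, and $\|f\|_*\leq1$ if $j_0$ is large. All terms are nonnegative, so $f\geq s_j$ a.e.\ on $G_{M_j}\cap\Om$.

Suppose that $\vphi$ is psh on some $\De_r\subset\Om$ and $\Phi(f)\leq-\vphi$ a.e. By the sub-mean value property, $\vphi\leq0$ on $\De_r$ and $\vphi\leq-\Phi(s_j)$ at every point of the open set $G_{M_j}\cap\De_r$. For large $j$, Lemma~\ref{lem:large} gives
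$$\vphi\leq-\frac{\Phi(s_j)\log2}{t_j}\leq-\frac{2^j\log2}{16}\quad\text{on }W_r .$$
So $\vphi=-\infty$ on the open set $W_r$, and hence identically.
\end{proof}

\section{Dependence on the domain}

We recall a standard estimate for analytic polyhedra. Let $(P_1,\dots,P_n):\bC^n\to\bC^n$ be a proper holomorphic map and let $0<r_k<R_k$. Suppose that $\vphi\leq0$ is psh on $\{|P_k|<R_k\ \forall k\}$ and $\vphi\leq-1$ on $\{|P_k|<r_k\ \forall k\}$. Then
\begin{equation}\label{eq:poly}
\vphi\leq\max\Big\{-1,\ \max_k\frac{\log(|P_k|/R_k)}{\log(R_k/r_k)}\Big\}.
\end{equation}
Indeed, the maximum of $\vphi$ over the fibers of the map is psh, so it is bounded by the relative extremal function of one polydisc in another \cite[\S2.9, \S4.5]{Kl}.

In this section we assume $0\in D$ and fix $b\geq1$ with $\De_{2e^{-b}}\subset D$. By \cite[Corollary~4.8]{N}, one has $\tc(E,\Om)\leq A[\tc(E,\Om')]^{1/n}$ for $E\subset D\Subset\Om'\subset\Om$, and it is asked in \cite[Remark~4.2(b)]{N} whether the exponent can be $1$. It cannot be improved at all.

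\begin{prop}\label{prop:domain}
Let $n\geq2$, $D\Subset\Om'\Subset\De_1$ and $\De_4\Subset\Om$. If $\beta>1/n$, there is no constant $A$ such that $\tc(E,\Om)\leq A[\tc(E,\Om')]^\beta$ for all open sets $E\subset D$.
\end{prop}

\begin{proof}
For an integer $N\geq2$ put $P_1=z_1$ and $P_k=P_{k-1}+z_k^{N^{k-1}}$ for $2\leq k\leq n$. This defines a proper map. Let $r_k=e^{-bN^k}$ and $R_k=2^{N^{k-1}}$. Since $|z_k|^{N^{k-1}}\leq|P_k|+|P_{k-1}|$, we have
$$E:=\{|P_k|<r_k\ \forall k\}\subset D,\qquad\{|P_k|<R_k\ \forall k\}\subset\De_4 .$$
Integrating first in $z_1$ shows that $\log(|P_n|/n)$ is bounded in $L^1(\De_1)$ independently of $N$. Hence $\ga(E,\De_1)\leq AN^{-n}$, and $\tc(E,\Om')\leq AN^{-n}$ by Theorem~\ref{thm:cap}-(a).

On $\De_{1/n}$ we have $|P_k|<1$ for all $k$, so \eqref{eq:poly} gives $\ga(E,\De_4)\geq a/N$. By \eqref{eq:log}, this is incompatible with $\tc(E,\Om)\leq AN^{-n\beta}$ as $N\to\infty$.
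\end{proof}

\begin{prop}\label{prop:equal}
\begin{itemize}
\item[(a)] If $n\geq2$ and $\Om=\De_1$, then Theorem~\ref{thm:cap}-(a) fails for $\Om_2=\Om$, even for sets $E\subset D$.
\item[(b)] If $n\geq3$ and $\Om$ is the unit ball, then \eqref{eq:log} fails for $\Om_1=\Om$.
\end{itemize}
\end{prop}

\begin{proof}
(a) On the unit disc, $h(\zeta)=\sum_{k\geq2}2^{-k}\zeta^{4^k}$ satisfies $|h|<1/2$ and $\int|h'|^2=\infty$. Put $F=z_2-h(z_1)$. Then $Z=\{F=0\}$ is a connected smooth hypersurface of infinite area in $\Om$. Let $E_t=D\cap\{|F|<e^{-t}\}$. The function $t^{-1}\log(|F|/2)$ shows that $\ga(E_t,\Om)\leq A/t$.

Suppose that $t\,\tc(E_t)$ is bounded as $t\to\infty$. Then there are $f_t\in\Kc(E_t)$ tending to $0$ in $W^{1,2}(\Om)$ and closed positive currents $T_t\geq df_t\wed d^cf_t$ such that, along a sequence, $tT_t$ converges to a closed positive current $S$ of finite mass.

Use the coordinates $w=F$ and $y=(z_1,z_3,\dots,z_n)$. Fix $r_0$ so small that $U_r=\{|w|<r,\ |y|<r_0\}\Subset D$ for $r\leq r_0$. Let $m_t(\rho)$ be the mean of $f_t$ over $\{|w|=\rho,\ |y|<r_0\}$. Then $m_t(e^{-t})\leq-1$, while $m_t(r)\to0$ for fixed $r$ by the trace theorem. By the Cauchy-Schwarz inequality,
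$$|m_t(r)-m_t(e^{-t})|^2\leq t\int_{e^{-t}}^r|m_t'(\rho)|^2\rho\,d\rho\leq At\,\|T_t\|_{U_r},$$
with $A$ independent of $r$. So $S$ has mass at least $1/A$ on every $\bar U_r$, and therefore it charges $Z$. By the Skoda-El Mir theorem and the support theorem \cite[Chapter~III, \S2]{De}, $S\geq\nu[Z]$ for some $\nu>0$. This contradicts the finiteness of its mass.

(b) For a large integer $N$ put
$$\de=N^{-1/2},\quad h(z_1)=(e^\de z_1)^N,\quad F=z_2-h(z_1),\quad E=D\cap\{|F|<e^{-N^2}\}.$$
Since $n\geq3$, the area of $\{F=w\}\cap\Om$ is at most
$$A\int_{\{|h+w|^2<1-|z_1|^2\}}(1+|h'|^2)(1-|z_1|^2)\,dV(z_1).$$
For $|z_1|\leq e^{-2\de}$ we have $|h'|\leq1$. On the rest of the region of integration, $1-|z_1|^2\leq4\de$, and $h$ takes its values in a disc of area $4\pi\de$, each at most $N$ times. So the area is at most $A(1+N\de^2)=2A$.

Let $\theta$ be as in Lemma~\ref{lem:small} and $f=-\theta(-N^{-2}\log|F|)$. Then $\|f\|^2_{L^2(\Om)}\leq AN^{-4}$. Moreover $df\wed d^cf=\int[F=w]\,d\mu(w)$ for a positive measure $\mu$ of mass $N^{-2}$, and this current is closed. Hence $f\in\Kc(E)$ and $\tc(E)\leq AN^{-2}$.

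Now let $\vphi\leq0$ be psh on $\Om$ with $\vphi\leq-1$ on $E$. Apply \eqref{eq:poly} to the map $(F,z_2,\dots,z_n)$ with
$$r_1=e^{-N^2},\quad R_1=e^{N\de/2},\qquad r_k=e^{-bN},\quad R_k=\eta:=\sqrt\de/n\quad(k\geq2).$$
The inner polyhedron lies in $E$. On the outer one $|z_1|^2<4^{1/N}e^{-\de}\leq1-\de/2$, so it lies in $\Om$. We get $\vphi\leq-N^{-3/2}/4$ on $\De_{\eta/2}$. A second application of \eqref{eq:poly}, to the polydiscs $\De_{\eta/2}\subset\De_{1/n}$, gives $\vphi\leq-aN^{-3/2}/\log N$ on $\De_{1/(2n)}$. Thus $\ga(E,\Om)\geq aN^{-3/2}/\log N$, whereas the right hand side of \eqref{eq:log} is at most $AN^{-2}\log N$.
\end{proof}

\section{Compact K\"ahler manifolds}

On a compact manifold no cut-off function is needed, and $\int T\wed\Theta$ depends only on cohomology classes. This is why there is no logarithmic loss. We construct $\vphi$ by Berman's approximation of envelopes through Monge-Amp\`ere equations \cite{Be}. Recall that $\{\vphi\in PSH(X,\om):\sup_X\vphi=0\}$ is compact in $L^1$ and bounded in $L^2$ \cite{GZ}.

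\begin{proof}[Proof of Theorem~\ref{thm:global}-(a)]
We may assume $\|f\|_*=1$. By weak compactness there is a closed positive current $T\geq df\wed d^cf$ with
\begin{equation}\label{eq:norm1}
\int_Xf^2\om^n+\int_XT\wed\om^{n-1}\leq1 .
\end{equation}
These properties pass to the truncations $\min\{|f|,\sqrt N\}$. By the compactness recalled above, it is enough to prove $f^2\leq1-n\vphi$ under \eqref{eq:norm1} and the extra assumption $f^2\leq N$.

Let $\beta\geq1$. Choose a smooth function $0\leq g\leq N$ with $\int_X|g-f^2|\,\om^n\leq e^{-\beta N}/\beta$. By the theorem of Aubin and Yau \cite{Au,Yau}, there is a smooth $\psi$ such that $\om_\psi=\om+dd^c\psi>0$ and
$$\om_\psi^n=e^{\beta y}\om^n,\qquad y:=n\psi+g .$$
The maximum principle gives $-N\leq n\psi\leq0$. In particular $\om_\psi^n\leq e^{\beta N}\om^n$. Put
$$\vphi_\beta=\psi-\sup_X\psi,\qquad w=1-n\vphi_\beta,\qquad\kappa=-1-n\sup_X\psi .$$
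Then $1\leq w\leq N+1$ and $g-w=y+\kappa$.

Let $\Theta=\sum_{k=0}^{n-1}\om_\psi^k\wed\om^{n-1-k}$. We have
$$\om_\psi^n-\om^n=-\frac1n\,dd^cw\wed\Theta,\qquad\int_XT\wed\Theta=n\int_XT\wed\om^{n-1}.$$
Hence \eqref{eq:P2} and \eqref{eq:norm1} give
$$\int_X\frac{f^2}w\,\om_\psi^n\leq\int_X\frac{f^2}w\,\om^n+\frac1n\int_XT\wed\Theta\leq1=\int_X\om_\psi^n .$$
Replacing $f^2$ by $g$ changes the left hand side by at most $1/\beta$. Thus
$$\int_X\frac{y+\kappa}w\,e^{\beta y}\om^n\leq\frac1\beta .$$
Since $ye^{\beta y}/w\geq-1/\beta$ and $\int_Xw^{-1}e^{\beta y}\om^n\geq1/(N+1)$, it follows that $\kappa\leq2(N+1)/\beta$. Also $\int_Xy^+\om^n\leq\beta^{-1}\int_Xe^{\beta y}\om^n=1/\beta$. Therefore
$$\int_X(f^2-1+n\vphi_\beta)^+\,\om^n\leq\int_X\big(|f^2-g|+y^++\kappa^+\big)\,\om^n\leq\frac{2N+4}\beta .$$
Any $L^1$-limit $\vphi$ of $\vphi_\beta$ as $\beta\to\infty$ has the required properties.
\end{proof}

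\begin{proof}[Proof of Theorem~\ref{thm:global}-(b)]
Let $f\in\Kc(E)$ and take $\vphi$ from (a). Then $1\leq\|f\|_*^2(1-n\vphi)$ a.e.\ on an open set containing $E$. As $\vphi$ is quasi-psh, this holds everywhere on that set. Hence $1\leq\|f\|_*^2(1+nM_E)$, which is the lower bound.

For the upper bound let $0<M<M_E$. Choose $\vphi\in PSH(X,\om)$ with $\sup_X\vphi=0$ and $\vphi<-M$ on $E$, and put $f=\max\{\vphi/M,-1\}$. Since $0\leq1+f\leq1$ and $dd^cf\geq-\om/M$, we have
\begin{equation}\label{eq:upper}
df\wed d^cf\leq\frac\om M+\frac12\,dd^c(1+f)^2 .
\end{equation}
The current on the right has mass $1/M$, and $\int_Xf^2\om^n\leq M^{-2}\int_X\vphi^2\om^n\leq A/M^2$. As $f\in\Kc(E)$, it remains to let $M\to M_E$.
\end{proof}

\begin{proof}[Proof of the last statement in Theorem~\ref{thm:global}]
Let $\pi_k$ be the projections of $X=(\bP^1)^n$. Take $\om=\sum_k\pi_k^*\sigma$, where $\sigma$ is a K\"ahler form on $\bP^1$ scaled so that $\int_X\om^n=1$. Let $E=\pi_1^{-1}(E')$ for a small disc $E'$.

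The number $M_E$ equals the corresponding number for $E'\subset(\bP^1,\sigma)$. One inequality follows by pulling back, and the other by restricting $\vphi$ to the curve $\bP^1\times\{x'\}$ through a maximum point. So $M_E\to\infty$ as $E'$ shrinks, and in the previous proof we may take $\vphi$ to be pulled back from $\bP^1$. Then \eqref{eq:upper} holds with $\pi_1^*\sigma$ in place of $\om$. Since $\int_X\pi_1^*\sigma\wed\om^{n-1}=1/n$, we get
$$\tc(E)\leq\frac1{nM_E}+\frac A{M_E^2}.$$
So the coefficient $n$ is optimal in (b). It is then optimal in (a), from which the lower bound in (b) was deduced.
\end{proof}

\begin{remark}
In \cite{NT} the form $\om$ is only closed and semi-positive with $\int_X\om^n=1$, and the norm is defined by a K\"ahler form $\om'\geq\om$. Part (a) and the lower bound in (b) hold in that setting with the same constants. It suffices to apply (a) to $\om+\veps\om'$, rescaled to volume one, and let $\veps\to0$.
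\end{remark}

\begin{thebibliography}{DMV}

\bibitem[Au]{Au} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978).

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem[Be]{Be} R. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).

\bibitem[Bl]{Bl} Z. B\l ocki, \emph{Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993).

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DKN]{DKN} T.-C. Dinh, S. Ko\l odziej and N. C. Nguyen, \emph{The complex Sobolev space and H\"older continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem[DMV]{DMV} T.-C. Dinh, G. Marinescu and D.-V. Vu, \emph{Moser-Trudinger inequalities and complex Monge-Amp\`ere equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023); arXiv:2006.07979.

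\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, \emph{Decay of correlations and the central limit theorem for meromorphic maps}, Comm. Pure Appl. Math. 59 (2006).

\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005).

\bibitem[Kl]{Kl} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem[N]{N} N. C. Nguyen, \emph{Fine properties of functions in complex Sobolev spaces}, arXiv:2602.13968.

\bibitem[NT]{NT} N. C. Nguyen and D. D. Thai, \emph{Alexander-Taylor's inequality for capacities in complex Sobolev spaces}, arXiv:2603.05838.

\bibitem[Vi]{Vigny} G. Vigny, \emph{Dirichlet-like space and capacity in complex analysis in several variables}, J. Funct. Anal. 252 (2007).

\bibitem[VV]{VV} G. Vigny and D.-V. Vu, \emph{Lebesgue points of functions in the complex Sobolev space}, arXiv:2306.12332.

\bibitem[Vu]{Vu} D.-V. Vu, \emph{Equilibrium measures of meromorphic self-maps on non-K\"ahler manifolds}, Trans. Amer. Math. Soc. 373 (2020).

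\bibitem[Y]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
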